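\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Torsion of two-bridge knots from the second relator]{Reidemeister torsion of two-bridge knots from the second relator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
March\'e and Yoon expressed the tautological and adjoint Reidemeister torsions of the two-bridge knot $K(p,q)$, at every parabolic representation, in terms of the Frobenius algebra that computes signatures of $\SU_2$-TQFT. We give a short proof of both formulas. It rests on the fact that the relator of the knot group can be read from either of two bridges, and it involves no Fox sums. As a complement, we derive the Verlinde-type asymptotics of the signatures along $\frac qp=\frac{a+bn}{c+dn}$ from a residue formula, with no technical hypothesis.
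\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A pair of coprime odd integers $0<q<p$ determines a two-bridge knot $K(p,q)$. It also determines a Frobenius algebra $V$, which computes the signatures of the $\SU_2$-TQFT at $\exp(i\pi q/p)$ \cite{DM}. March\'e showed in \cite{S2P} that the even part of $V$ is the algebra of functions on the parabolic representations of the knot group. March\'e and Yoon then proved in \cite{MY} that the Frobenius structure is given by the adjoint Reidemeister torsion. They describe their proofs as computational. The purpose of this article is to give a short proof of their main theorem, in which each factor of the formulas has a visible origin.

That proof is Section~\ref{sec.torsion}, and it uses no result of \cite{MY}. Section~\ref{sec.sign} is a complement about signatures, and is not needed for it.

\subsection{About two-bridge knots}

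Put $\epsilon_k=(-1)^{\lfloor kq/p\rfloor}$ and define polynomials in $\Z[X]$ by
\begin{equation}\label{eqn.rec}
P_{-1}=0,\quad P_0=1,\quad P_k=\epsilon_kXP_{k-1}+P_{k-2}.
\end{equation}
Let $V=\Q[X]/(P_{p-1})$, and write $x$ and $\calP_k$ for the classes of $X$ and $P_k$. The Frobenius structure of $V$ is the linear form $\epsilon$ that is $1$ on $\calP_0$ and $0$ on $\calP_1,\dots,\calP_{p-2}$. Its associated element is $\Omega=\sum x_iy_i$, where $(x_i)$ and $(y_i)$ are dual bases for the pairing $(f,f')\mapsto\epsilon(ff')$.

The roots of $P_{p-1}$, up to sign, parametrize the irreducible representations $\rho$ of the knot group in $\SL_2(\C)$ for which meridians have trace $2$. Let $\tau_n$ be the torsion of the knot exterior with coefficients in the $n$-th symmetric power of $\rho$. For $n=2$ the cohomology is marked by the meridian, as recalled in Section~\ref{sec.comp}. Torsions are taken up to a sign independent of $\rho$.

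\begin{theoremA}[March\'e--Yoon; Theorems~\ref{thm.tau1} and~\ref{thm.tau2}]\label{thm.A}
For all coprime odd $0<q<p$, the torsions $\tau_1$ and $\tau_2$ are defined at every parabolic representation, and
$$\tau_1=\frac{2}{x^2\calP_{\ell-1}},\qquad \tau_2=\frac{\Omega}{4x^2\calP_{\ell-1}^2}.$$
Here $\ell$ is the odd integer with $0<\ell<p$ and $q\ell\equiv\pm1\pmod p$.
\end{theoremA}

The proof has three steps.
\begin{enumerate}
\item[Step 1:] Exchanging the two generators turns the relator $r$ into a conjugate of $r^{-1}$. The conjugating word has upper left entry $\calP_{\ell-1}$.
\item[Step 2:] One coordinate of the Fox differential can be read off from $r$ without expanding anything. By Step 1, so can a second one. For $n=1$ there are only two coordinates, and $\tau_1$ is a $2\times2$ determinant.
\item[Step 3:] For $n=2$ one more entry is needed. It is the derivative of the relation in $X$, which is $x\Omega$.
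\end{enumerate}

The identity of words in Step 1 is known. It appears in Yoon's computation of the adjoint torsion at non-parabolic representations \cite[\S3.1]{Yoon} and in March\'e's volume formula \cite[\S2]{vol}. In \cite{Yoon} and \cite{MY} it serves to locate the boundary torus. Differentiating the relation, as in Step 3, is an idea of Weil \cite{Weil}, applied to these knots in \cite{Yoon}. The formula for $\Omega$ in Lemma~\ref{lem.Omega} is from \cite{S2P}. Among other earlier results, Ohtsuki and Takata gave a diagrammatic formula for the adjoint torsion \cite{OT}, and Hirasawa and Murasugi evaluated twisted Alexander polynomials at $\pm1$ for a class of two-bridge knots \cite{HM}.

Our contribution is Step 2, which uses the identity of words to compute the differential itself. In \cite{MY}, the Fox derivatives are expanded as sums of $(p-1)/2$ terms, and $\tau_1$ is then reduced to its final form by five lemmas on the $\calP_k$ and a case analysis. None of this is needed here. The formulas for $\sum_\rho1/\tau_n(\rho)$ are deduced from Theorem~\ref{thm.A} in \cite{MY}, and we do not repeat that deduction.

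\subsection{About signatures of TQFT}

Let $\sigma_g(\frac qp)$ be the signature of the TQFT vector space of a closed surface of genus $g$ at $\exp(i\pi q/p)$. The only fact we need about it is the following formula from \cite{DM,S2P}:
\begin{equation}\label{eqn.sign}
\sigma_g\big(\tfrac qp\big)=\Tr_{V/\Q}(\Omega^{g-1}).
\end{equation}
Take integers with $ad-bc=1$, $0\le b<d$ and $c>0$, where $a,d$ are odd and $b,c$ are even. Put $q_n=a+bn$ and $p_n=c+dn$.

\begin{theoremA}[Propositions~\ref{prop.poly} and~\ref{prop.lead}]\label{thm.B}
There is an explicit $d$-dimensional Frobenius algebra $(W,\Omega_W)$, depending only on $b/d$, with the following property. For each $g\ge2$, the signature $\sigma_g(\frac{q_n}{p_n})$ is a polynomial function of the odd integer $n\ge1$, and
$$\sigma_g\Big(\frac{q_n}{p_n}\Big)=2\Big(\frac{n^3}{2\pi^2}\Big)^{g-1}\zeta(2g-2)\Tr_{W/\Q}(\Omega_W^{g-1})+O(n^{3g-4}).$$
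\end{theoremA}

Polynomiality is proved in \cite{MY}, and so is an asymptotic formula of this shape under a hypothesis called (H). Their algebra is presented differently from ours; see Remark~\ref{rem.H}. We follow the residue method for Verlinde sums (see \cite{Zagier}), applied to a periodic transfer matrix. For modular properties of the signature in genus two, see \cite{Murakami}.

\section{Torsions of two-bridge knots}\label{sec.torsion}

\subsection{The two relators}

Let $F_2$ be the free group on $u,v$, and let $a\mapsto\bar a$ be the automorphism exchanging $u$ and $v$. For even $k$ put $w_k=u^{\epsilon_1}v^{\epsilon_2}\cdots v^{\epsilon_k}$, and set
$$w=w_{p-1},\qquad r=wuw^{-1}v^{-1}.$$
Since $q$ is odd, $\epsilon_{p-k}=\epsilon_k$ for $0<k<p$. Hence $\bar w$ is $w$ written backwards.

We use two classical facts about the exterior $M$ of $K(p,q)$.
\begin{itemize}
\item Its group is $G=\langle u,v\,|\,r\rangle$. The meridian $u$ and the longitude $\lambda=\bar ww$ form a basis of $\pi_1(\partial M)$; see \cite[Prop.~1]{Riley} and \cite[Ch.~12]{BZH}.
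\item Both $M$ and the $2$-complex $Z$ of this presentation are aspherical. They have the same simple homotopy type, since knot groups have trivial Whitehead group \cite{Wald}.
\end{itemize}

\begin{Lemma}\label{lem.word}
In $F_2$ one has $\bar r=h^{-1}r^{-1}h$, where $h$ is either $w_{\ell-1}$ or $vw_{\ell-1}u^{-1}$.
\end{Lemma}
\begin{proof}
As $q\ell$ is odd, $q\ell\equiv-\nu\pmod{2p}$ for some $\nu=\pm1$. Let $s_k$ be the sign of $\sin\frac\pi p(kq+\frac\nu2)$. Put $c_k=u^{s_k}$ for $k$ odd and $c_k=v^{s_k}$ for $k$ even. Replacing $k$ by $k+\ell$ changes $\frac\nu2$ into $-\frac\nu2$, so
$$s_0=\nu,\qquad s_\ell=-\nu,\qquad s_k=s_{\ell+k}=\epsilon_k\quad(0<k<p).$$
Moreover $s_{k+p}=-s_k$ for all $k$. Reading one period of the sequence $(c_k)$ from $0$ and from $\ell$ therefore gives
$$c_0\cdots c_{2p-1}=v^\nu wu^{-\nu}w^{-1},\qquad c_\ell\cdots c_{\ell+2p-1}=u^{-\nu}\bar wv^\nu\bar w^{-1}.$$
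The second word is $h_0^{-1}(c_0\cdots c_{2p-1})h_0$, where $h_0=c_0\cdots c_{\ell-1}=v^\nu w_{\ell-1}$. For $\nu=1$ the two words are $r^{-1}$ and $u^{-1}\bar ru$, and we take $h=h_0u^{-1}$. For $\nu=-1$ they are $v^{-1}rv$ and $\bar r^{-1}$, and we take $h=vh_0$.
\end{proof}

\subsection{Parabolic representations}

Define $\rho_X:F_2\to\SL_2(\Z[X])$ and matrices $A_k$ by
$$\rho_X(u)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\quad \rho_X(v)=\begin{pmatrix}1&0\\X&1\end{pmatrix},\quad A_k=\begin{pmatrix}\epsilon_kX&1\\1&0\end{pmatrix}.$$
By \eqref{eqn.rec}, the first row of $A_1\cdots A_k$ is $(P_k,P_{k-1})$. For even $k$ this product is $\rho_X(w_k)$, because $A_jA_{j+1}=\rho_X(u^{\epsilon_j}v^{\epsilon_{j+1}})$. The matrix $N=\rho_X(w)$ is a palindromic product of symmetric matrices, so it is symmetric. This gives
\begin{equation}\label{eqn.riley}
N\rho_X(u)-\rho_X(v)N=XP_{p-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
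\end{equation}
Thus the non-zero roots of $P_{p-1}$ give representations of $G$. Every irreducible parabolic representation is conjugate to one of them \cite{Riley}.

From now on we fix a complex root $x$ of $P_{p-1}$ and evaluate elements of $V$ there. We write $\rho=\rho_x$ and $\iota=\calP_{p-2}$. Then
\begin{equation}\label{eqn.w}
\rho(w)=\begin{pmatrix}0&\iota\\ \iota&*\end{pmatrix},\qquad \rho(\bar w)=\begin{pmatrix}*&\iota\\ \iota&0\end{pmatrix},\qquad \iota^2=-1.
\end{equation}
The second matrix is the first one with the basis vectors exchanged, and the last equality is $\det\rho(w)=1$.

We include the proof of the next lemma, which comes from \cite{Riley,S2P}.

\begin{Lemma}\label{lem.Omega}
The roots of $P_{p-1}$ are simple and non-zero, and $\Omega=-\iota P_{p-1}'(x)$.
\end{Lemma}
\begin{proof}
Write $P_{p-1}=R(X^2)$, where $R$ has degree $(p-1)/2$ and leading coefficient $\pm1$. In characteristic $2$, the recursion \eqref{eqn.rec} gives
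\begin{equation}\label{eqn.mod2}
(t+t^{-1})P_{k-1}(t+t^{-1})=t^k+t^{-k}.
\end{equation}
So $R$ modulo $2$ vanishes at the $(p-1)/2$ distinct non-zero elements $(t+t^{-1})^2$ with $t^p=1\ne t$. The first claim follows.

Let $K(X)=\sum_{k=0}^{p-2}(-1)^k\epsilon_{k+1}P_k(x)P_k(X)$. Since $\epsilon_{k+1}XP_k=P_{k+1}-P_{k-1}$, the sum $(X-x)K(X)$ telescopes to $-\iota P_{p-1}(X)$. Hence $K=-\iota P'_{p-1}(x)\,\delta_x$ in $V\otimes\C$, where $\delta_x$ is the idempotent supported at $x$. Now $\epsilon(K)=1$. Computing $\Omega$ in the orthogonal basis of idempotents, we find that its value at $x$ is $1/\epsilon(\delta_x)=-\iota P_{p-1}'(x)$.
\end{proof}

\subsection{Computing the torsions}\label{sec.comp}

Let $E$ be the $n$-th symmetric power of $\C^2=\langle e_1,e_2\rangle$, on which $F_2$ acts through $\rho$. The twisted cochain complex of $Z$ is
$$E\overset{D^0}{\longrightarrow}E\oplus E\overset{D^1}{\longrightarrow}E,\qquad D^0\xi=(u\xi-\xi,\,v\xi-\xi),\qquad D^1z=z(r).$$
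Here a $1$-cochain $z=(z(u),z(v))$ is extended to $F_2$ by $z(ab)=z(a)+az(b)$. Fix a basis $\mathbf c$ of $E$ and use it in each copy of $E$. When $D^0$ is injective, the torsion is
\begin{equation}\label{eqn.tor}
\tau_n=\pm\frac{\det(D^1\mathbf b,\ \hat\xi)}{\det(D^0\mathbf c,\ \hat z,\ \mathbf b)}.
\end{equation}
In this formula $\hat z$ and $\hat\xi$ represent the chosen bases of $\mathrm H^1$ and $\mathrm H^2$, and $\mathbf b$ is any family completing $(D^0\mathbf c,\hat z)$ to a basis. The result does not depend on $\mathbf b$ or $\mathbf c$.

Let $\alpha,\beta:E\to\C$ be the coefficients of $e_2^n$ and $e_1^n$ respectively. Then $\alpha$ is $u$-invariant and $\beta$ is $v$-invariant. For $n=1$ the complex will be acyclic. For $n=2$ we use the meridional marking, as in \cite{Porti,MY}. Namely, $\alpha$ is the pairing with the peripherally invariant vector $e_1^2$, and we require that $\alpha$ take the value $1$ on $\hat z$ evaluated on the meridian, and on $\hat\xi$ evaluated on $\partial M$. Rescaling $\alpha$ does not affect \eqref{eqn.tor}.

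Finally, let $\gamma=\alpha\circ h^{-1}$, with $h$ as in Lemma~\ref{lem.word}. Multiplying a matrix by $\rho(v)$ on the left, or by $\rho(u)^{-1}$ on the right, preserves its upper left entry. So $\rho(h)_{11}=\calP_{\ell-1}$, that is,
\begin{equation}\label{eqn.gamma}
\gamma(e_2^n)=\calP_{\ell-1}^{\,n}.
\end{equation}

\begin{Lemma}\label{lem.key}
Every $1$-cochain $z$ satisfies
$$\begin{pmatrix}\beta z(r)\\ \gamma z(r)\end{pmatrix}=\begin{pmatrix}\iota^n&-1\\1&-\iota^n\end{pmatrix}\begin{pmatrix}\alpha z(u)\\ \beta z(v)\end{pmatrix}.$$
\end{Lemma}
\begin{proof}
Apply $z$ to $rvw=wu$. Since $r$ acts trivially on $E$, we get
$$z(r)=(1-v)z(w)+wz(u)-z(v).$$
The form $\beta$ kills the first term, and $\beta\circ w=\iota^n\alpha$ by \eqref{eqn.w}. This is the first row. Exchanging $u$ and $v$ gives in the same way $\alpha z(\bar r)=\iota^n\beta z(v)-\alpha z(u)$. By Lemma~\ref{lem.word}, $z(\bar r)=-h^{-1}z(r)$, and this is the second row.
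\end{proof}

\begin{Remark}
The square matrix in Lemma~\ref{lem.key} is the coboundary of a circle with two vertices and two edges, twisted by a line with holonomy $\iota^{2n}=(-1)^n$. One may think of this circle as the knot, divided into its four bridges. For $n=1$ it contributes the factor $2$ of $\tau_1$. For $n=2$ it carries the cohomology of $M$.
\end{Remark}

In both cases we use the cochains $z_1=(e_2^n,0)$ and $z_2=(0,e_1^n)$. The vector $(\alpha z(u),\beta z(v))$ is $(1,0)$ for $z_1$ and $(0,1)$ for $z_2$.

\subsubsection{The case $n=1$}

\begin{Theorem}\label{thm.tau1}
One has $\calP_{\ell-1}\neq0$, the complex is acyclic, and $\tau_1=\pm2/(x^2\calP_{\ell-1})$.
\end{Theorem}
\begin{proof}
We have $D^0e_1=(0,xe_2)$ and $D^0e_2=(xe_1,0)$, so $\det(D^0\mathbf c,z_1,z_2)=\pm x^2$. By \eqref{eqn.gamma}, the map $(\beta,\gamma):\C^2\to\C^2$ has determinant $\calP_{\ell-1}$. Lemma~\ref{lem.key} then gives
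$$\calP_{\ell-1}\cdot\det\big(z_1(r),z_2(r)\big)=\det\begin{pmatrix}\iota&-1\\1&-\iota\end{pmatrix}=2.$$
So both factors are non-zero, the complex is acyclic, and \eqref{eqn.tor} gives the formula.
\end{proof}

\subsubsection{The case $n=2$}

We identify $E$ with $\mathfrak{sl}_2(\C)$, and take for $\mathbf c$ the basis
$$\fe_+=e_1^2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad \fe_0=-2e_1e_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \fe_-=-e_2^2=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

\begin{Theorem}\label{thm.tau2}
The groups $\mathrm H^1$ and $\mathrm H^2$ are one-dimensional, the meridional marking is defined, and $\tau_2=\pm\Omega/(4x^2\calP_{\ell-1}^2)$.
\end{Theorem}
\begin{proof}
We first describe the marking in degree $2$. In $F_2$ one has
$$\lambda u\lambda^{-1}u^{-1}=(\bar wr\bar w^{-1})\,\bar r=(\bar wr\bar w^{-1})(h^{-1}r^{-1}h).$$
This identity defines a cellular map from the torus to $Z$. By asphericity, it is homotopic to the inclusion of $\partial M$. A $2$-cochain $\xi$ therefore takes the value $(\bar w-h^{-1})\xi$ on $\partial M$. As $\alpha\circ\bar w=-\beta$, the marking reads $(\beta+\gamma)(\hat\xi)=\pm1$.

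Next, let $z_0$ be the cochain $a\mapsto\frac{d}{dX}\rho_X(a)|_{X=x}\,\rho(a)^{-1}$. It equals $(\fe_+,\fe_-)$. From
$$D^0\fe_+=(0,-x\fe_0-x^2\fe_-),\quad D^0\fe_0=(-2x\fe_+,2x\fe_-),\quad D^0\fe_-=(x\fe_0-x^2\fe_+,0)$$
we read off
\begin{equation}\label{eqn.den}
\det(D^0\mathbf c,z_1,z_0,z_2)=\pm4x^3.
\end{equation}
The left side of \eqref{eqn.riley} is $(\rho_X(r)-1)\rho_X(vw)$. Differentiating at $x$ and using \eqref{eqn.w} gives
$$z_0(r)=xP'_{p-1}(x)\begin{pmatrix}0&1\\-1&0\end{pmatrix}\rho(vw)^{-1}=xP'_{p-1}(x)\begin{pmatrix}-\iota&0\\ *&\iota\end{pmatrix}.$$
By Lemma~\ref{lem.Omega}, the upper left entry is $x\Omega$, which is non-zero.

Now use $\xi\mapsto(\xi_{11},\beta(\xi),(\beta+\gamma)(\xi))$ as coordinates on $E$. By \eqref{eqn.gamma}, this change of coordinates is triangular, with determinant $\pm\calP_{\ell-1}^2\ne0$. Lemma~\ref{lem.key} shows that the third coordinate vanishes on the image of $D^1$, and that
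$$z_0(r)=(x\Omega,0,0),\qquad z_2(r)=(*,-1,0).$$
These two vectors therefore form a basis of the image. So $\mathrm H^2$ is a line, we can take $\hat\xi=(0,0,1)$, and
$$\det\big(z_0(r),z_2(r),\hat\xi\big)=\pm x\Omega/\calP_{\ell-1}^2.$$

It also follows that there is a unique cocycle $\hat z$ in $z_1+\C z_0+\C z_2$. It satisfies $\alpha\hat z(u)=1$, and it spans $\mathrm H^1$ by \eqref{eqn.den}. Replacing $z_1$ by $\hat z$ does not change \eqref{eqn.den}. Formula \eqref{eqn.tor} with $\mathbf b=(z_0,z_2)$ now gives the result.
\end{proof}

None of the signs above depends on the root $x$, so both formulas hold in $V$ up to a global sign. This proves Theorem~\ref{thm.A}. For the figure-eight knot $K(5,3)$, one has $P_4=X^4-X^2+1$ and $\ell=3$, and we recover $\tau_1=\pm2$ and $\tau_2=\pm\sqrt{-3}/2$.

\section{Asymptotics of the signatures}\label{sec.sign}

\subsection{The algebra $W$}

Let $a,b,c,d$ be as in Theorem~\ref{thm.B}. For $n\ge0$ one has $\frac{q_n}{p_n}=\frac bd+\frac1{dp_n}$, so $\lfloor kq_n/p_n\rfloor=\lfloor kb/d\rfloor$ for $0<k<p_n$. We may therefore use, for all $n$ at once, the $d$-periodic signs $\epsilon_k=(-1)^{\lfloor kb/d\rfloor}$ and the corresponding $P_k$ and $A_k$. Set
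$$\Phi(Y)=YP_{d-1}(iY)\in\Z[Y],\qquad W=\Q[Y]/(\Phi-2),\qquad \Omega_W=2\Phi'/Y.$$
Then $\Omega_W$ is the element associated with the Frobenius form that sends $f$ to the sum of the finite residues of $\frac{Yf\,dY}{2(\Phi-2)}$.

\subsection{The periodic transfer matrix}

Put $A=A_1\cdots A_d$ and $C=A_1\cdots A_{c-1}$, so that $A_1\cdots A_{p_n-1}=A^nC$. Since $q_n$ is odd, this product is palindromic, hence symmetric, for every $n\ge0$.

We have $\det A=-1$ and $A_{12}=P_{d-1}$. Since $b$ is even, $\epsilon_d=1$ and $\epsilon_{d-k}=-\epsilon_k$ for $0<k<d$. So transposing $B=A_1\cdots A_{d-1}$ amounts to changing $X$ into $-X$. As $B_{12}=P_{d-2}$ is odd, $B_{21}=-B_{12}$, and
$$T:=\Tr A=XB_{11}+B_{12}+B_{21}=XP_{d-1}.$$
Let $\Delta=T^2+4$. From now on $n\ge1$ is odd, and $\Omega$ refers to the pair $(p_n,q_n)$.

\begin{Lemma}\label{lem.F}
The polynomials $\Delta$ and $P_{p_n-1}$ are coprime. There is a polynomial $H$ of degree at most $2d-2$, independent of $n$, such that $\Omega$ agrees on the roots of $P_{p_n-1}$ with
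$$F_n=\frac{2nT'P_{d-1}+H}{\Delta}.$$
\end{Lemma}
\begin{proof}
Modulo $2$, the roots of $P_{p_n-1}$ are the $t+t^{-1}$ with $t^{p_n}=1\ne t$. By \eqref{eqn.mod2}, $\Delta$ takes there the value $(t^d+t^{-d})^2$, which is non-zero because $2d$ is prime to $p_n$. So the resultant of the two polynomials is odd.

Let $N=A^nC$ and $\Xi=N'N^{-1}$. Like any traceless matrix, $\Xi$ satisfies
\begin{equation}\label{eqn.CH}
\Delta\,\Xi=\Tr(\Xi A)(2A-T)+[A,[A,\Xi]],
\end{equation}
by the Cayley--Hamilton theorem. We compute the $(1,2)$ entries at a root of $P_{p_n-1}$. On the left, $\Xi_{12}=\Omega$ by \eqref{eqn.w} and Lemma~\ref{lem.Omega}.

The Leibniz rule gives $\Tr(\Xi A)=nT'+\Tr(C'C^{-1}A)$. Since $A_k'A_k^{-1}=\epsilon_k\fe_+$, the last trace is $\sum_{k=1}^{c-1}\epsilon_k(A_k\cdots A_{k+d-1})_{21}$, of degree at most $d-1$.

As $N$ and $AN$ are symmetric, $A=NA^{\mathsf T}N^{-1}$. Differentiating, we get $[A,\Xi]=NA'^{\mathsf T}N^{-1}-A'$, and hence
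$$[A,[A,\Xi]]=N[A',A]^{\mathsf T}N^{-1}+[A',A].$$
By \eqref{eqn.w}, its $(1,2)$ entry at the root is $2[A',A]_{12}$. This is the polynomial $2(A_{11}-A_{22})'A_{12}-2(A_{11}-A_{22})A_{12}'$, of degree at most $2d-2$. So we can take $H=2\Tr(C'C^{-1}A)P_{d-1}+2[A',A]_{12}$.
\end{proof}

Since $F_n$ vanishes at infinity and $g\ge2$, the residue theorem turns \eqref{eqn.sign} into a sum over a set that does not depend on $n$:
\begin{equation}\label{eqn.res}
\sigma_g\Big(\frac{q_n}{p_n}\Big)=-\sum_{\Delta(x_0)=0}\ \Res_{x_0}\ F_n^{g-1}\,\mathrm d\log P_{p_n-1}.
\end{equation}

\subsection{Polynomiality}

Fix a root $x_0$ of $\Delta$ and put $\kappa=T(x_0)/2=\pm i$. The matrix $A/\kappa$ has determinant $1$ and is unipotent at $x_0$. Near $x_0$ we can thus write $A=\kappa\exp L$, with $L$ holomorphic and traceless, and $L(x_0)=A(x_0)/\kappa-1$. With $\theta=-\det L$, we have $\theta(x_0)=0$, $T=2\kappa\cosh\sqrt\theta$ and
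\begin{equation}\label{eqn.local}
\kappa^{-n}P_{p_n-1}=C_{11}\cosh(n\sqrt\theta)+(LC)_{11}\frac{\sinh(n\sqrt\theta)}{\sqrt\theta}.
\end{equation}

\begin{Proposition}\label{prop.poly}
The signature $\sigma_g(\frac{q_n}{p_n})$ is a polynomial in $n$.
\end{Proposition}
\begin{proof}
The Taylor coefficients of \eqref{eqn.local} at $x_0$ are polynomials in $n$, and the constant one is non-zero by Lemma~\ref{lem.F}. So \eqref{eqn.res} is a rational function of $n$. It takes integer values at all odd $n\ge1$. Its finite differences of high order are integers tending to $0$, so they vanish, and the function is a polynomial.
\end{proof}

\subsection{The leading coefficient}

\begin{Proposition}\label{prop.lead}
As $n\to\infty$, the quotient $\sigma_g(\frac{q_n}{p_n})/n^{3g-3}$ tends to
$$2(2\pi^2)^{1-g}\zeta(2g-2)\Tr_{W/\Q}(\Omega_W^{g-1}).$$
\end{Proposition}
\begin{proof}
At $x_0$, the matrix $LC=AC/\kappa-C$ is symmetric and singular. Its first row is non-zero, because $C$ is invertible and $L_{12}=P_{d-1}(x_0)/\kappa=2/x_0$. Hence $(LC)_{11}(x_0)\ne0$.

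Let $m$ be the multiplicity of $x_0$ in $\Delta$, so that $\theta\sim\theta_m(X-x_0)^m$ with $\theta_m\neq0$. Substitute $X=x_0+n^{-2/m}s$. By \eqref{eqn.local}, a constant multiple of $n^{-1}\kappa^{-n}P_{p_n-1}$ converges, locally uniformly in $s$, to
$$\phi(s)=\frac{\sinh\sqrt{\theta_ms^m}}{\sqrt{\theta_ms^m}}=\prod_{k\ge1}\Big(1+\frac{\theta_ms^m}{\pi^2k^2}\Big).$$
Choose a closed disc centred at $s=0$ on which $\phi$ has no zero. For large $n$, the residue at $x_0$ in \eqref{eqn.res} is computed by integrating over its boundary circle.

If $m\ge2$, then on this circle $1/\Delta=O(n^2)$ and $nT'=O(1)$. So $F_n=O(n^2)$, and $x_0$ contributes $0$ to the limit.

If $m=1$, then $\theta_1=T'(x_0)/\kappa$, and $n^{-3}F_n\to1/(x_0s)$ on the circle. The contribution of $x_0$ to the limit is
$$-\Res_{s=0}\,(x_0s)^{1-g}\,\mathrm d\log\phi=\sum_{k\ge1}\Big(\frac{-\theta_1}{x_0\pi^2k^2}\Big)^{g-1}=\zeta(2g-2)\Big(\frac{-T'(x_0)}{\pi^2\kappa x_0}\Big)^{g-1}.$$
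This last expression is also correct for $m\ge2$, where $T'(x_0)=0$.

Finally, $T(\kappa Y)=\kappa\Phi(Y)$. So the roots of $\Delta$ are the $x_0=\kappa y$ with $\kappa=\pm i$ and $\Phi(y)=2$, and $-T'(x_0)/(\kappa x_0)=\Omega_W(y)/2$. Multiple roots of $\Phi-2$ contribute $0$ to the trace of $\Omega_W^{g-1}$. Summing over $\kappa$ and $y$ gives the result.
\end{proof}

The two propositions prove Theorem~\ref{thm.B}. For $(a,b,c,d)=(3,2,4,3)$ we find $\Phi=Y^3+Y$, and $\Omega_W$ takes the values $8$ and $(-7\pm5\sqrt{-7})/2$. The algebra given for this example in \cite{MY} has the same three values.

\begin{Remark}\label{rem.H}
Under hypothesis (H) of \cite{MY}, our algebra $W$ is semi-simple, as theirs is. For this comparison only, we use results of that paper.

Hypothesis (H) requires in particular that a polynomial $H_1$ have simple roots. By \cite[\S3.1--3.2]{MY}, one has $H_1(n)=\pm P^*_{p_n-1}(2i)$ for odd $n$, where $P^*$ refers to the pair $(p_n,d)$. By \cite[\S2.4]{MY}, the roots of $P^*_{p_n-1}$ are the values of $T$ on the roots of $P_{p_n-1}$. Hence $H_1(n)=\pm\prod P_{p_n-1}(x_0)$, where $x_0$ runs over the roots of $T-2i$ with multiplicity. By \eqref{eqn.local}, each factor is $i^n$ times a polynomial of degree one in $n$. So a multiple root of $\Phi-2$ would give a multiple root of $H_1$.

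We do not prove that $W$ is always semi-simple, or that the two algebras are isomorphic. Theorem~\ref{thm.B} needs neither statement.
\end{Remark}

\end{document}
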